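\documentclass[letterpaper]{article}
\usepackage{theorem,amsmath,amssymb}
\usepackage[small]{titlesec}
\theoremstyle{change} \allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\A}{\mathbb{A}}\newcommand{\Qp}{\bar{\mathbb{Q}}_p}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\GSp}{\mathrm{GSp}}\newcommand{\SSp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}\newcommand{\Ind}{\mathrm{Ind}}\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\OO}{\mathcal{O}}\newcommand{\p}{\mathfrak{p}}\newcommand{\s}{\mathfrak{s}}
\newcommand{\AI}{\mathcal{AI}}\newcommand{\Sel}{\mathcal{S}}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1ex}}
\newtheorem{theorem}{Theorem.}[subsection]
\newtheorem{lemma}[theorem]{Lemma.}
\newtheorem{proposition}[theorem]{Proposition.}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
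\end{center}

\begin{center}
{\Large Non-vanishing of central $L$-values for $\GSp_4\times\GL_2$,\\[0.5ex]
uniformly in the weight}

\vspace{3ex}
\begin{minipage}{80ex}\small
{\sc Abstract.} For each level $N$ we prove that there is a finite set of weight one forms $\tau$
such that every Siegel eigenform $\pi$ of degree $2$, level $N$ and large weight, other than
the usual lifts, satisfies $L(\frac12,\pi\times\tau)\neq0$ for some $\tau$ in this set.
As an application, every paramodular newform of this kind has a non-zero Fourier coefficient whose
discriminant is bounded in terms of $N$ alone, independently of the weight.
\end{minipage}
\end{center}

\section{Introduction}
Let $\Phi$ be a cuspidal Siegel eigenform of degree $2$, with Fourier coefficients $a(S,\Phi)$
and automorphic representation $\pi$. Furusawa's integral for $L(s,\pi\times\tau)$ (see \cite{Fu}),
which Pitale and Schmidt \cite{PS} extended to every cuspidal representation $\tau$ of $\GL_2(\A)$,
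starts from a matrix $S$ with $a(S,\Phi)\neq0$. This matrix determines the Bessel model of $\pi$,
and with it the unitary group carrying the Eisenstein series. For an elliptic newform one would
take the first coefficient, whatever the weight. In degree $2$ there is no such normalization.
The Hecke operators do not relate coefficients belonging to different quadratic fields,
and by the work of Furusawa and Morimoto \cite{FM} the coefficients are governed by the central
values $L(\frac12,\pi\times\tau)$, with $\tau$ dihedral of weight one.

It is therefore a basic question how far one has to look for a non-zero coefficient.
Saha \cite{Sa} proved that a cusp form of full level has one of fundamental discriminant.
Bounds of Sturm type grow polynomially with the weight, and for arbitrary cusp forms they must,
as the powers of Igusa's form $\chi_{10}$ show. Eigenforms should behave much better. For instance,
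in full level and even weight the first Fourier--Jacobi coefficient is expected never to vanish;
see Remark 3.13 of \cite{PPSS} for the state of this question. For elliptic forms of level one,
Jin \cite{Ji} has recently found fixed quadratic twists that are non-zero in all weights,
by reducing forms of half-integral weight modulo $2$.

In this paper we prove that a bound independent of the weight exists in degree $2$, at every level.
Fix $N$, and consider the eigenforms of conductor dividing $N$ whose transfer to $\GL_4$ is cuspidal
and has no quadratic self-twist. Our main result, Theorem \ref{maintheorem}, provides
\emph{a finite set of weight one forms $\tau$ such that every such $\pi$, of weight
$\det^k\otimes\,{\rm Sym}^j$ with $k\geq k_0(N)$ and $j$ arbitrary, satisfies
$L(\frac12,\pi\times\tau)\neq0$ for one of them}. In Theorem \ref{fouriertheorem} we deduce that
\emph{there is a finite set of matrices $S$, depending only on $N$, on which no paramodular newform of
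this kind and of weight $k\geq3$ vanishes identically}. In particular, the index of the first non-zero
Fourier--Jacobi coefficient is bounded independently of the weight.

The proof replaces the vanishing of an $L$-value by a closed condition on a Noetherian scheme.
The $p$-adic Galois representations of all the $\pi$ are points of finitely many deformation spaces.
The Bloch--Kato condition at $p$ depends on the weight in a way we do not control, so we
add it to the deformation space as a further variable. On the resulting scheme, the vanishing of
the Selmer group of a given twist is an open condition, and quasi-compactness
produces the finite set.

Two facts are needed for this to work, both at one fixed prime $p$ and for all $\pi$. We can therefore
assume neither ordinarity nor anything about the residual representation. The first fact is that a
central zero produces a Selmer class. Here we use the method of Bella\"iche and Chenevier
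\cite{BC1}, \cite{BC2} and of Skinner and Urban \cite{SU}; see also \cite{He} and \cite{Wa}. The weight
hypothesis of \cite{SU} excludes scalar valued Siegel forms, so in place of an Eisenstein series we
deform a non-tempered holomorphic cusp form on $\U(3,3)$. The second fact is that some twist has
trivial Selmer group. For this we combine the choice of auxiliary primes of Mazur and Rubin \cite{MR2}
with a patching argument in the style of Taylor and Wiles, close in spirit to the horizontal families
of Kriz and Nordentoft \cite{KN}.

Sect.\ \ref{setupsec} contains definitions and preliminaries. The first fact is proved in
Sect.\ \ref{unitarysec}, the second fact and the main theorem in Sect.\ \ref{selmersec}. The last section
treats Fourier coefficients. We use the endoscopic classification for quasi-split classical groups,
in particular Mok's results \cite{Mo}, and so depend on everything on which that classification depends.

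\section{General setup}\label{setupsec}
We fix a positive integer $N$ and an imaginary quadratic field $K$, of discriminant $-D<-4$ and class
number $h$, in which all primes dividing $N$ split. We also fix a prime
$$
 p>h,\qquad p\equiv1\pmod{4ND},
$$
and an isomorphism $\Qp\cong\C$. Then $p=\p\bar\p$ splits in $K$. Let $c\in G_\Q$ be a complex
conjugation. The cyclotomic character $\omega$ has Hodge--Tate weight $-1$, and uniformizers correspond
to geometric Frobenius elements. Galois representations have coefficients in $\Qp$ or in a sufficiently
large finite extension $E$ of $\Q_p$, with ring of integers $\OO$ and uniformizer $\varpi$.

\subsection{Siegel modular forms and Galois representations}
Let $\pi$ be a cuspidal, automorphic representation of $\GSp_4(\A)$ with trivial central character,
such that $\pi_\infty$ is the holomorphic discrete series representation of weight
$\det^k\otimes\,{\rm Sym}^j$, with $k\geq3$ and $j\geq0$ even. Let $\Pi$ be its transfer to $\GL_4$.
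We denote by $\mathcal A(N)$ the set of all such $\pi$, of all weights, for which
\begin{description}
 \item[(A1)] $\Pi$ is cuspidal, of conductor dividing $N$;
 \item[(A2)] $\Pi\not\cong\Pi\otimes\eta$ for every non-trivial quadratic character $\eta$.
\end{description}
Condition (A2) is automatic if $N$ is square-free. Put
$$
 a=k+\frac j2-1,\qquad b=\frac j2+1 .
$$
For $\pi\in\mathcal A(N)$ the representation $\Pi$ is tempered everywhere. There is a four-dimensional
representation $(\rho,V)$ of $G_\Q$, with an alternating pairing $V\times V\rightarrow\Qp(1)$, which
corresponds at all primes to $\Pi\otimes|\cdot|^{1/2}$. It is crystalline at $p$ with Hodge--Tate weights
$-a,-b,b-1,a-1$, and it is irreducible since $p\geq5$. See Theorem 1.1 and Sect.\ 3.1 of \cite{We}.

The representation $V$ remains irreducible on every open subgroup. Otherwise, since its weights are
distinct, it would be induced from a proper open subgroup (\cite{Pa}, Sect.\ 3.4). A quartic field
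admitting an algebraic character with four distinct weights is a CM field. So in any case $V$ would be induced
from a quadratic field, contradicting (A2).

\subsection{Admissible characters}
A character $\chi$ of $K^\times\A^\times\backslash\A_K^\times$ is \emph{of type $n$} if
$\chi_\infty(z)=(z/\bar z)^n$. Those of type $0$ are the ring class characters. We use the same letter
for the associated $p$-adic character of $G_K$. We call $\chi$ \emph{admissible} if it is unramified at $p$,
and if for each place $v$ above a prime $\ell|ND$ the conductor exponent of $\chi_v^2$ exceeds
${\rm ord}_\ell(N)$. Let $\Sigma$ be the set of primes at which an admissible $\chi$ ramifies, and put
$$
 W=V\big|_{G_K}\otimes\chi,\qquad r(\pi,\chi)=\dim H^1_f(K,W),
$$
where $H^1_f$ is the Bloch--Kato Selmer group. The following properties are immediate.
\begin{description}
 \item[(W1)] $W$ is irreducible, $W^c\cong W^\vee(1)$, and $W\not\cong W^c$.
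 \item[(W2)] For $v$ above $\Sigma$, the restriction of $W$ to the inertia group has no trivial constituent.
 \item[(W3)] At all other finite places, including those above $p$, the Frobenius eigenvalues have weight $-1$.
\end{description}
In particular, $H^0(K_v,W)=0$ for all finite $v$, and $H^1(K_v,W)=0$ for $v\nmid p$. Moreover,
the base change $\Pi_K\otimes\chi$ is cuspidal and conjugate symplectic, and
$L(s,\Pi_K\otimes\chi)=L(s,\pi\times\AI(\chi))$, where $\AI$ denotes automorphic induction.

At a finite prime either $K$ is split or $\Pi$ is unramified. In both cases the local parameter is the
sum of a representation and its conjugate dual, and the local root number is $1$. The archimedean
parameter is the sum of the characters $(z/\bar z)^m$ with $m=n\pm(a-\frac12)$, $n\pm(b-\frac12)$, and each
contributes $i^{|2m|}$. Hence
\begin{equation}\label{rootnumbereq}
 \varepsilon(\tfrac12,\Pi_K\otimes\chi)=\left\{\begin{array}{rl}
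 1&\text{if }n=0,\\-1&\text{if }b\leq n<a.\end{array}\right.
\end{equation}
Let $\mathcal X$ be the set of admissible characters of type $0$ that are trivial on $K_\p^\times$ and
$K_{\bar\p}^\times$. It is not empty: a Hecke character $\xi$ of finite order can be prescribed at
finitely many finite places, and we may take $\chi=\xi/\xi^c$. For $\chi\in\mathcal X$ the representation $\AI(\chi)$
comes from a cusp form of weight one.

\subsection{A unipotent element}
\begin{lemma}\label{unipotentlemma}
 Let $M/K$ be a Galois extension whose group is a metabelian $p$-adic Lie group through which
 $\chi$ factors, and let $M(V)$ be the field cut out by $V$ over $M$. Then $\rho(G_M)$ contains a
 regular unipotent element, and $H^1(\Gal(M(V)/K),W)=0$.
\end{lemma}
{\bf Proof.} The $\Q_p$-Lie algebra of $\rho(G_\Q)$ is reductive and acts irreducibly on $V$. Let $\s$ be
its derived algebra. The $\Qp$-span of $\s$ is an irreducible subalgebra of $\mathfrak{sp}_4$, so it is
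$\mathfrak{sp}_4$ or a principal $\mathfrak{sl}_2$. Since the span is simple, $\s$ is simple over $\Q_p$.
Its centroid is then a subfield $F\subset\Qp$, acting by scalars, and $\s$ is an $F$-form of its span. The span has only one
irreducible representation of dimension $4$. Therefore the $F$-algebra $A$ generated by $\s$ is
central simple, with $A\otimes_F\Qp={\rm End}(V)$.

We claim that $A$ is split. Each $\rho(g)$ normalizes $A$, so that $\rho(g)\in t_gA^\times$ for some scalar $t_g$.
Taking multipliers shows that $t_g^2\in F$. Let $\sigma\in\Gal(\Qp/F)$ act on the second factor of
$A\otimes_F\Qp$. Then $\sigma\rho=\eta\rho$ for a character $\eta$ with $\eta^2=1$. Both $\rho$ and $\sigma\rho$
are crystalline at $p$ and unramified outside $Np$. Hence the conductor of $\eta$ divides $4N$, and $\eta$ is
trivial on $G_{\Q_p}$ by the choice of $p$. It follows that $\rho(G_{\Q_p})\subset A^\times$. Under left
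multiplication, $A$ is thus a representation of $G_{\Q_p}$ which becomes $V^{\oplus4}$ over $\Qp$.
The non-zero graded pieces of $D_{\rm dR}(A)$ are right $A$-modules of dimension $4$ over $F$. This proves the claim.

A form of $\mathfrak{sp}_4$ or $\mathfrak{sl}_2$ whose four-dimensional irreducible representation is defined over $F$ is split.
So $\s$ contains a regular nilpotent element. The second derived algebra of the Lie algebra of
$\Gal(M(V)/K)$ is $\s$, and it lies in the Lie algebra of $\Gal(M(V)/M)$. The first assertion follows by
exponentiation. The second follows from $H^0(\s,W)=H^1(\s,W)=0$ and Lazard's comparison of group
cohomology with Lie algebra cohomology.\qed

\section{Central zeros and the unitary group}\label{unitarysec}
In this section $\pi\in\mathcal A(N)$, and $\chi$ is admissible of type $n$. We assume that we are in one of two cases.
\begin{description}
 \item[Case 1:] $n=0$ and $L(\frac12,\Pi_K\otimes\chi)=0$.
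 \item[Case 2:] $b+1\leq n\leq a-2$.
\end{description}
By (\ref{rootnumbereq}), the central value vanishes in Case 2 as well. We will show that $r(\pi,\chi)>0$.

\subsection{A holomorphic cusp form on $\U(3,3)$}
Let $G=\U(3,3)$ be the quasi-split unitary group for $K/\Q$, and let $Q$ be the stabilizer of an isotropic
line. Its Levi factor is $K^\times\times\U(2,2)$. Induction and Jacquet modules are normalized, and $|\cdot|$ is
the normalized absolute value of $K$. To a lowest weight module of $G(\R)$ whose lowest $\U(3)\times\U(3)$-type
has highest weight $\mu\in\Z^6$ we attach
$$
 (m_1,\ldots,m_6)=\mu-(\tfrac12,\tfrac32,\tfrac52,-\tfrac52,-\tfrac32,-\tfrac12).
$$
For a holomorphic discrete series representation this is the Harish-Chandra parameter.

\begin{proposition}\label{cuspformprop}
 There is a cuspidal, automorphic representation $\sigma$ of $G(\A)$, unramified outside $\Sigma$, with the following properties.
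 \begin{enumerate}
  \item For each prime $\ell$ we have $\sigma_\ell\subset\Ind_Q^G(|\cdot|^{-1/2}\otimes\pi'_\ell)$, where $\pi'_\ell$ is a
   tempered representation of $\U(2,2)(\Q_\ell)$ with base change $(\Pi_K\otimes\chi)_\ell$.
  \item $\sigma_\infty$ is a lowest weight module with $m_1\geq\frac32$ and $m_6\leq-\frac32$.
 \end{enumerate}
\end{proposition}
{\bf Proof.} Consider the Arthur parameter $\psi=(\Pi_K\otimes\chi)\boxtimes[1]\;\boxplus\;1\boxtimes[2]$ of $G$.
Its component group modulo the center is generated by the image $s_\psi$ of $-1\in{\rm SL}_2(\C)$. By
Theorem 2.5.2 of \cite{Mo}, a member $\otimes\sigma_v$ of the global packet occurs in the discrete spectrum if and only if
\begin{equation}\label{multeq}
 \prod_v\langle s_\psi,\sigma_v\rangle=\varepsilon(\tfrac12,\Pi_K\otimes\chi).
\end{equation}
For each prime $\ell$ choose $\pi'_\ell$ as in 1, unramified if $\ell\notin\Sigma$, and let $\sigma_\ell$ be the unique
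irreducible subrepresentation of the induced representation. It belongs to the $L$-packet contained in the
Arthur packet, so that $\langle s_\psi,\sigma_\ell\rangle=1$ (\cite{Mo}, Proposition 8.4.1).

In Case 1 let $\theta_2$ and $\theta_3$ be the theta lifts to $\U(2,2)$ and $\U(3,3)$ of the representation of the compact
group $\U(4)$ with highest weight $(a-2,b-1,1-b,2-a)$. By \cite{KV} they are irreducible lowest weight
modules, with lowest types $(a,b+1;-b-1,-a)$ and $(a,b+1,2;-2,-b-1,-a)$. Thus $\theta_2$ is the holomorphic discrete series
representation with base change $\Pi_{K,\infty}$. In the Schr\"odinger models, restriction from $M_{4\times3}(\C)$ to
$M_{4\times2}(\C)$ gives a non-zero $Q(\R)$-map $\theta_3\rightarrow|\cdot|^2\otimes\theta_2$. Since
$\delta_Q^{1/2}=|\cdot|^{5/2}$, we get $\theta_3\subset\Ind_Q^G(|\cdot|^{-1/2}\otimes\theta_2)$. So $\sigma_\infty=\theta_3$ also lies
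in the $L$-packet and has sign $1$. We have $m_1=-m_6=a-\frac12$.

In Case 2 let $\sigma_\infty$ be the holomorphic discrete series representation with parameter
$$
 (n+a-\tfrac12,\;n+b-\tfrac12,\;n-b+\tfrac12;\;\tfrac12,\;-\tfrac12,\;n-a+\tfrac12).
$$
The entries are strictly decreasing, so the archimedean packet is an Adams--Johnson packet; see \cite{AMR}.
The entries $\pm\frac12$ lie in the same factor $\U(3)$. Hence $\sigma_\infty$ is the member attached to a Levi subgroup
$\U(1)^4\times\U(2)$ that is compact. Its sign $\langle s_\psi,\sigma_\infty\rangle$ is $-1$, opposite to that of the
members attached to $\U(1)^4\times\U(1,1)$.

By (\ref{rootnumbereq}), condition (\ref{multeq}) holds in both cases. Suppose that $\sigma$ is residual.
Since $\Pi_K\otimes\chi$ is cuspidal, strong multiplicity one for isobaric representations shows that the cuspidal support
of $\sigma$ is $(Q,|\cdot|^{1/2}\otimes\pi'')$, where $\pi''$ has parameter $\Pi_K\otimes\chi$. The global intertwining
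operator for $|\cdot|^s\otimes\pi''$ must then have a pole at $s=\frac12$. This operator is the product of
$$
 \frac{L^S(s,\Pi_K\otimes\chi)\,\zeta^S(2s)}{L^S(s+1,\Pi_K\otimes\chi)\,\zeta^S(2s+1)}
$$
and of local operators at a finite set $S$ of places. The latter are holomorphic for ${\rm Re}(s)>0$, since $\pi''$ is tempered.
The central zero cancels the pole of $\zeta^S(2s)$, a contradiction.\qed

\subsection{The $p$-adic family}\label{familysec}
Let $\ell\in\Sigma$, and let $t_\ell$ be the element $(\ell,1)$ of the Levi factor of $Q$. Let $J_\ell$ be the product of a small
principal congruence subgroup of $G(\Q_\ell)$ and the maximal compact subgroup of $K_\ell^\times=(K\otimes\Q_\ell)^\times$.
We normalize $U_\ell=[J_\ell t_\ell J_\ell]$ so that its non-zero eigenvalues are those of $t_\ell$ on the corresponding invariants
of the Jacquet module. Such an eigenvalue is $\mu(\ell)$ for an unramified character $\mu$ of $K_\ell^\times$ occurring in the
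Jacquet module. By Casselman's criterion, $\mu(\ell)$ has absolute value at most $1$ for a tempered representation.
On $\sigma_\ell$, however, $U_\ell$ has the eigenvalue $|\ell|^{-1/2}=\ell$.

Identify $G(\Q_p)$ with $\GL_6(K_\p)$. An embedding of a representation into an unramified principal series
$\xi_1\times\ldots\times\xi_6$ gives an Iwahori fixed eigenvector for the Atkin--Lehner algebra. Its \emph{refinement}
is the sequence $\varphi_i=\xi_i(p)p^{-1/2}$. By Proposition \ref{cuspformprop}, $\sigma_p$ has a refinement
\begin{equation}\label{refinementeq}
 (\varphi_1,\ldots,\varphi_6)=(1,\ast,\ast,\ast,\ast,p^{-1}),
\end{equation}
where the middle entries are the Frobenius eigenvalues of $W$ at $\p$. Hence $\sigma$ contains a holomorphic
cuspidal eigenform of finite slope, with this refinement and with $U_\ell$-eigenvalue $\ell$ for all $\ell\in\Sigma$.

By \cite{Br}, which extends \cite{AIP}, every holomorphic cuspidal eigenform of finite slope lies on an eigenvariety that is
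locally finite over weight space and equidimensional of the same dimension. Points of integral weight and of small enough slope
relative to the weight are classical; see also \cite{BPS}. The weight of the given form need not be cohomological.
(These results concern the similitude group at neat level. We extend our form by zero to the other
components of the Shimura variety, use only Hecke operators coming from $G$, and take invariants under a finite group.)
We restrict the eigenvariety to a line in weight space and normalize a component. This gives a smooth connected
affinoid curve $X={\rm Sp}(R)$, a system of Hecke eigenvalues in $R$, a point $x$ belonging to our form, and points
$z_t\rightarrow x$ belonging to holomorphic cusp forms with
$$
 m(z_t)=m(x)+(p-1)p^t\,(5,3,1,-1,-3,-5).
$$
Put $k_i=-m_i-\frac12$. With a suitable labeling of $\p$ and $\bar\p$, there are $F_i\in R^\times$ such that
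\begin{equation}\label{Fieq}
 \varphi_i(z)=p^{k_i(z)}F_i(z)\qquad\text{for }z=x\text{ and }z=z_t.
\end{equation}
Note that $k_1(x)\leq-2$ and $k_6(x)\geq1$.

Let $z=z_t$ with $t$ large. The gaps between the $m_i(z)$ force the Arthur parameter of the corresponding
representation $\sigma_z$ to be generic. By \cite{Mo}, \cite{CH} and \cite{Ca}, $\sigma_z$ is tempered, and there is a semisimple
representation $\rho_z$ of $G_K$, with $\rho_z^c\cong\rho_z^\vee(1)$, corresponding at all places to the base change of
$\sigma_z$ twisted by $|\cdot|^{1/2}$. By (\ref{Fieq}), no ratio $\varphi_i(z)/\varphi_j(z)$ equals $p$, so that $\sigma_{z,p}$ is unramified.
Thus $\rho_z$ is crystalline at $\p$, with weights $k_1(z)<\ldots<k_6(z)$ and Frobenius eigenvalues $\varphi_i(z)$.

We will use Kisin's theorem on crystalline periods (\cite{Ki}, Corollary 5.16; see also \cite{BC2}, Theorem 3.3.3) in the following form.
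\begin{description}
 \item[(K)] Let $\mathcal M$ be a finite free $R$-module with a continuous action of $G_{\Q_p}$, and let $F\in R^\times$.
  Assume that for all large $t$ the fiber at $z_t$ is crystalline and has the Frobenius eigenvalue $F(z_t)$, that
  its smallest weight is $0$, and that its other weights tend to infinity with $t$. Then
  $D_{\rm cris}(\mathcal M_x)^{\varphi=F(x)}\neq0$.
\end{description}

\subsection{The Selmer class}
\begin{theorem}\label{selmerclasstheorem}
 In Case 1 and in Case 2 we have $r(\pi,\chi)>0$.
\end{theorem}
{\bf Proof.} The traces of the $\rho_z$ interpolate to a continuous pseudocharacter $G_K\rightarrow R$, unramified outside
$\Sigma$ and $p$. At $x$ it is the trace of $1\oplus\omega\oplus W$. We may replace $X$ by a finite cover, and shrink it around
a point above $x$. We may therefore assume, as in \cite{BC1}, that the pseudocharacter is the trace of a direct sum of free $R$-modules
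with continuous $G_K$-action, each of which is generically absolutely irreducible. For large $t$ the fiber of this sum at $z_t$ is
$\rho_{z_t}$. Let $\mathcal L$ be the summand whose fiber at $x$ has the constituent $1$.

\emph{The rank of $\mathcal L$ exceeds one.} Suppose that $\mathcal L$ is a character. For some $i,j$ and infinitely
many $z=z_t$ it has weight $k_i(z)$ and eigenvalue $\varphi_j(z)$ at $\p$. Then $\varphi_j(z)$ has valuation $k_i(z)$, and (\ref{Fieq}) forces $i=j$.
So the value of this character on $p\in K_\p^\times$ is $F_j$. Evaluating at $x$ gives $\varphi_j(x)=p^{k_j(x)}$.
By (\ref{refinementeq}) and (W3), this means $k_1(x)=0$ or $k_6(x)=-1$. Both are false.

\emph{A non-split extension.} Choose $u\in E[G_K]$ acting as $1$ on the trivial representation and as $0$ on $\omega$ and $W$.
After a further finite cover, $u$ has an eigenvector $y\in\mathcal L$ whose eigenvalue takes the value $1$ at $x$.
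We replace $\mathcal L$ by $R[G_K]y$, which we may assume to be free. Every quotient of $\mathcal L_x$ is generated by a vector
fixed by $u$. Hence $1$ is the only simple quotient of $\mathcal L_x$. Since $\dim\mathcal L_x>1$, there is a quotient $\mathcal E$ of
$\mathcal L_x$ which is a non-split extension
$$
 0\longrightarrow B\longrightarrow\mathcal E\longrightarrow1\longrightarrow0,\qquad B=W\text{ or }B=\omega.
$$

\emph{The extension is crystalline.} Apply (K) to the whole direct sum, twisted by the character interpolating
$\omega^{k_1(z)}$, with $F=F_1$. Since $\varphi_1(x)=1$, the untwisted fiber at $x$ has a non-zero crystalline period with $\varphi=1$.
Neither $\omega$ nor $W$ has such a period. By left exactness, it maps to a non-zero element of $D_{\rm cris}(1)$.
So $D_{\rm cris}(\mathcal E)\rightarrow D_{\rm cris}(1)$ is surjective, and $\mathcal E$ is crystalline at $\p$. At $\bar\p$ the
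smallest weight of $\rho_z$ is $-1-k_6(z)$, and $p^{-1}\varphi_6(z)^{-1}$ is an eigenvalue. At $x$ this number is again $1$,
so the same argument applies with $F=F_6^{-1}$.

If $B=W$, then $\mathcal E$ is a non-zero class in $H^1_f(K,W)$, since $H^1(K_v,W)=0$ for $v\nmid p$.

\emph{The case $B=\omega$ is impossible.} The unit group of $K$ is finite, so $H^1_f(K,\omega)=0$. If $B=\omega$, then
$\mathcal E$ is therefore ramified at a place $v$ above some $\ell\in\Sigma$. Consider the Weil--Deligne representation at $v$
of our family over $R$. Inertia acts on it through a finite quotient, and by (W2) the invariants form a direct summand of rank $2$.
The monodromy operator is non-zero on this summand, since it is non-zero on the subquotient $\mathcal E$ of its fiber.
So the two Frobenius eigenvalues on the summand have ratio $q_v^{\pm1}$ at every point of $X$, where $q_v$ is the norm of $v$.

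Now let $z=z_t$ with $t$ large. Then $U_\ell(z)\neq0$, so that $U_\ell(z)=\mu(\ell)$ with $\mu$ as in Sect.\ \ref{familysec}.
The local correspondence is compatible with cuspidal support (see \cite{Moe}). Hence the unramified constituents of $\rho_z$ at
$v$ are $\mu_v|\cdot|^{1/2}$ and $\mu_{\bar v}^{-1}|\cdot|^{1/2}$. Whether $\ell$ is split, inert or ramified, the condition on
their ratio implies $\mu(\ell)^2=\ell^{\pm2}$. Since $\sigma_{z,\ell}$ is tempered, we get $U_\ell(z)^2=\ell^{-2}$.
Letting $z\rightarrow x$ contradicts $U_\ell(x)=\ell$. This completes the proof.\qed

\section{Selmer groups of twists}\label{selmersec}
\subsection{Lowering the rank}
\begin{proposition}\label{loweringprop}
 Let $\pi\in\mathcal A(N)$, let $\chi$ be admissible, and assume that $r=r(\pi,\chi)\geq2$. Then there is a ring class character
 $\nu$ of $p$-power order, trivial at $\p$ and $\bar\p$ and ramified at just one split prime outside $\Sigma$, such that
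 $r(\pi,\chi\nu)\leq r-2$.
\end{proposition}
{\bf Proof.} Let $T\subset W$ be a stable lattice, and let $x_1,x_2$ be $T$-valued cocycles representing
independent classes in $H^1_f(K,W)$. Write $\p^h=(\alpha_0)$ and $\beta=\alpha_0/\bar\alpha_0$. Let $M$ be the field generated by
the $p$-power roots of $1$ and of $\beta$ over the field cut out by $\chi$. It is Galois over $\Q$, and
Lemma \ref{unipotentlemma} applies to it.

\emph{Auxiliary primes.} Choose $g_0\in G_M$ acting on $W$ as a regular unipotent element. Then $W/(g_0-1)W$ and
$W/(cg_0c-1)W$ are lines; let $f$ and $f'$ be non-zero linear forms on them. By Lemma \ref{unipotentlemma}, $x_1$ and $x_2$ restrict to
independent equivariant homomorphisms on $G_{M(V)}$. By (W1), the additive group of all vectors
$$
 \big(x_1(w),x_2(w),x_1(cwc),x_2(cwc)\big),\qquad w\in G_{M(V)},
$$
spans $W^2\oplus(W^c)^2$, and hence is Zariski dense. So there is an element $g=wg_0$ with
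\begin{equation}\label{deteq}
 f(x_1(g))\,f'(x_2(cgc))-f(x_2(g))\,f'(x_1(cgc))\neq0.
\end{equation}
For each $m\geq1$, take a finite Galois extension of $\Q$ which contains $K$ and the $p^m$-th roots of $1$ and $\beta$, and which
trivializes $T/p^m$ and the $x_i$ modulo $p^m$. Choose a split prime $\ell=\lambda\bar\lambda$ outside $\Sigma\cup\{p\}$, unramified in this
extension, such that a Frobenius element at $\lambda$ agrees with $g$ on it. Then $\ell\equiv1$ mod $p^m$. Choose a surjection
$\log:(\OO_K/\lambda)^\times\rightarrow\Z/p^m$, and put
$$
 \nu_m(\mathfrak a)=\log(\alpha/\bar\alpha),\qquad\text{where }\mathfrak a^h=(\alpha).
$$
This is a ring class character of conductor $\ell$ with values in $\Z/p^m$. It is totally ramified at $\lambda$ and $\bar\lambda$,
since $p\nmid h$. It is trivial at $\p$ and $\bar\p$, since $\beta$ is a $p^m$-th power modulo $\lambda$.
We choose the Frobenius element $\gamma$ at $\lambda$ such that $\nu_m(\gamma)=0$.

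Let $\Lambda=\OO[[X]]$ and $\Lambda_m=\Lambda/(p^m,(1+X)^{p^m}-1)$, with $G_K$ acting through $(1+X)^{\nu_m}$. For $v|p$ let
$\mathcal F_v$ be the image of $H^1_f(K_v,T)$ in $H^1(K_v,T/p^m)$. We define
$$
 \Sel_m\subset H^1(K,T\otimes\Lambda_m)
$$
to consist of the classes that are unramified outside $\Sigma\cup\{p,\ell\}$, lie in $\mathcal F_v\otimes\Lambda_m$ for $v|p$, and vanish on
the closed subgroups generated by $\gamma$ and by $c\gamma c$. Define $\Sel^0_m\subset H^1(K,T/p^m)$ in the same way.
In the following, $e$ denotes an integer independent of $m$, which may increase from line to line.

\emph{The trivial character.} We claim that $p^e\Sel_m[X]$ is generated over $\OO$ by $r-2$ elements.
Let $y\in\Sel_m^0$. Apply global reciprocity to $y$ and the conjugate classes $x_i^c$, scaled so as to lie in $H^1_f(K,T^\vee(1))$.
The local terms above $p$ vanish, and those above $\Sigma$ are killed by $p^e$. By (\ref{deteq}), the localizations of
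$x_1^c$ and $x_2^c$ generate a submodule containing
$$
 p^e\big(H^1_{\rm ur}(K_\lambda,T^\vee(1)/p^m)\oplus H^1_{\rm ur}(K_{\bar\lambda},T^\vee(1)/p^m)\big).
$$
By local duality, $p^ey$ is unramified at $\lambda$ and $\bar\lambda$. The cohomology groups of $T$ with ramification in
$\Sigma\cup\{p\}$, and the local ones above $p$, are fixed finitely generated $\OO$-modules. Hence, after increasing $e$, the class $p^ey$ is the reduction of
an element of $H^1_f(K,T)$. By (\ref{deteq}) again, the evaluation map
$$
 H^1_f(K,T)\longrightarrow T/(g-1)T\oplus T/(cgc-1)T
$$
has a kernel of rank $r-2$. Since $y$ vanishes on $\gamma$ and $c\gamma c$, a further increase of $e$ puts $p^ey$ into the image of this kernel.
This proves the claim for $\Sel^0_m$.

The group $H^0(K^{\rm ab},T/p^m)$ has bounded order. By Shapiro's lemma and the inflation--restriction sequence, the map
$H^1(K,T/p^m)\rightarrow H^1(K,T\otimes\Lambda_m)[X]$ has a cokernel of bounded order. A class whose image lies in $\Sel_m$ belongs to
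$\Sel_m^0$, because $\nu_m$ is trivial on all the subgroups used to define the local conditions. The claim follows. We also see that
$\Sel_m[X,\varpi]$ has bounded order, since allowing ramification at $\ell$ adds at most $8$ to the dimension of $H^1$ of $T/\varpi$.

\emph{Patching.} By Nakayama's lemma, the Pontrjagin dual of $\Sel_m$ has the form $\Lambda^s/I_m$ with $s$ independent of $m$.
We pass to a subsequence along which $I_m$ converges, modulo each power of the maximal ideal, to a submodule $I$.
Put $\mathcal N=\Lambda^s/I$. By the claim, $\mathcal N/X\mathcal N$ has $\OO$-rank at most $r-2$. So $\mathcal N$ has $\Lambda$-rank at most $r-2$.
We can therefore choose a $p$-power root of unity $\zeta\neq1$ such that
\begin{equation}\label{rankeq}
 {\rm rank}_\OO(\mathcal N/P\mathcal N)\leq(r-2)\deg P,
\end{equation}
where $P$ is the minimal polynomial of $\zeta-1$ over $\OO$.

\emph{The character $\nu=\zeta^{\nu_m}$.} Let $T'=T\otimes\Lambda/P$, which is a lattice in the twist of $W$ by $\nu$, and let
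$H=H^1_f(K,T')$. Its $\OO$-rank is $r(\pi,\chi\nu)\deg P$, and $H/p^m$ injects into $H^1(K,T'/p^m)$. Multiplication by
$((1+X)^{p^m}-1)/P$ embeds $\Lambda_m/P$ into $\Lambda_m$, with a cokernel that is free over $\OO/p^m$. By the bound for
$H^0(K^{\rm ab},T/p^m)$, the kernel of the resulting map
$$
 H/p^m\longrightarrow H^1(K,T\otimes\Lambda_m)[P]
$$
is killed by $p^e$. The image satisfies the conditions at $p$. At $\lambda$ and $\bar\lambda$ a generator of tame inertia acts on $T'$
as the scalar $\zeta^{\pm1}$, so that the local $H^1$ of $T'$ is killed by $p$. Thus $pH$ maps into $\Sel_m[P]$.

Suppose that $r(\pi,\chi\nu)\geq r-1$ for all large $m$ in our subsequence. Then, for every $t$ and all large $m$,
the module $\Sel_m[P,p^t]$ contains a copy of $(\OO/p^t)^{(r-1)\deg P}$. For large $m$ its dual is $\mathcal N/(P,p^t)\mathcal N$.
This contradicts (\ref{rankeq}) as $t\rightarrow\infty$.\qed

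\subsection{Parity}
For admissible $\chi$ let $d(\chi)=\dim H^1_f(K_\p,V\otimes\chi)$. This is the number of negative Hodge--Tate weights at $\p$.
It equals $2$ for type $0$, and it is odd for type $n$ with $b+1\leq n\leq a-2$.

\begin{lemma}\label{paritylemma}
 Let $\chi_1,\chi_2$ be admissible, with $\chi_1\equiv\chi_2$ mod $\varpi$. Assume that $\chi_1/\chi_2$ is unramified at all
 non-split primes. Then
 $$
  r(\pi,\chi_1)-r(\pi,\chi_2)\equiv d(\chi_1)-d(\chi_2)\pmod2.
 $$
\end{lemma}
{\bf Proof.} After a ramified extension of $E$, the space $V$ contains a self-dual stable lattice $T_0$. The lattices
$T_i=T_0\otimes\Ind_K^\Q\chi_i$ are symplectic and self-dual, and they have the same reduction $\bar T$. Let $\mathcal F_{i,\ell}$ be the
image of $H^1_f(\Q_\ell,T_i)$ in $H^1(\Q_\ell,\bar T)$. Since $p$ is odd, Flach's pairing \cite{Fl} is alternating. Hence the Selmer
group of $\bar T$ defined by the $\mathcal F_{i,\ell}$ has dimension congruent to $r(\pi,\chi_i)+\dim H^0(\Q,\bar T)$ modulo $2$.
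Theorem 1.4 of \cite{MR1} (see also \cite{Ne2}) now gives
$$
 r(\pi,\chi_1)-r(\pi,\chi_2)\equiv\sum_\ell\dim\mathcal F_{1,\ell}/(\mathcal F_{1,\ell}\cap\mathcal F_{2,\ell})\pmod2.
$$
At a non-split prime, $\chi_1/\chi_2$ has order at most $2$ and is congruent to $1$. So it is trivial, and the term vanishes.
At a split prime $\ell=v\bar v$ we have $\mathcal F_{i,\ell}=\mathcal G_i\oplus\mathcal G_i^\perp$, where $\mathcal G_i$ is the image of
$H^1_f(K_v,T_0\otimes\chi_i)$. The term is then congruent to $\dim\mathcal G_1-\dim\mathcal G_2$. Moreover,
$$
 \dim\mathcal G_i=\dim H^1_f(K_v,V\otimes\chi_i)+\dim H^0(K_v,(T_0\otimes\chi_i)/\varpi).
$$
The last summand is independent of $i$, and the first is zero unless $\ell=p$.\qed

\begin{proposition}\label{existenceprop}
 Let $\pi\in\mathcal A(N)$ with $k\geq p+3$. Then $r(\pi,\chi)=0$ for some $\chi\in\mathcal X$.
\end{proposition}
{\bf Proof.} The twists in Proposition \ref{loweringprop} preserve admissibility, the type and the set $\mathcal X$.
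By Lemma \ref{paritylemma} they also preserve the parity of $r$. So an even rank can be lowered to zero, and it suffices
to show that $r(\pi,\chi)$ is even for $\chi\in\mathcal X$.

The interval $[b+1,a-2]$ contains $k-4\geq p-1$ integers, and hence a multiple $n$ of $p-1$. Extend the character
$(\alpha)\mapsto(\alpha/\bar\alpha)^{-n}$ from the principal ideals to all ideals. We obtain an everywhere unramified character $\xi$ of type $n$.
Since $p-1$ divides $n$, the reduction of the $p$-adic character $\xi$ is a character of the class group. After dividing by its
Teichm\"uller lift we have $\xi\equiv1$ mod $\varpi$. If $r(\pi,\chi)$ were odd, then $r(\pi,\chi\xi)$ would be even by
Lemma \ref{paritylemma}. Lowering the rank, we would find an admissible character of type $n$ with $r=0$.
This contradicts Case 2 of Theorem \ref{selmerclasstheorem}.\qed

\subsection{Uniformity in the weight}
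We now come to the main result. Recall that $p$ depends only on $N$ and $K$.
\begin{theorem}\label{maintheorem}
 Let $N$ be a positive integer, and let $K$ be an imaginary quadratic field of discriminant less than $-4$ in which all
 primes dividing $N$ split. There is a finite set $\mathcal X_0$ of ring class characters of $K$ with the following property.
 For every $\pi\in\mathcal A(N)$ of weight $\det^k\otimes\,{\rm Sym}^j$, with $k\geq p+3$ and $j$ arbitrary, there is a
 $\chi\in\mathcal X_0$ such that
 $$
  L(\tfrac12,\pi\times\AI(\chi))\neq0\qquad\text{and}\qquad H^1_f(K,V\otimes\chi)=0.
 $$
\end{theorem}
{\bf Proof.} The representations $\Pi$ occur in the cohomology of $\GL_4$ at one fixed level, with varying algebraic coefficients.
Modulo $\varpi$ these coefficients become trivial at principal level $p$. Therefore only finitely many systems of Hecke
eigenvalues in $\bar{\mathbb F}_p$ arise; see \cite{AS}. So there are only finitely many possibilities for the semisimplified reduction
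$\bar\rho$ of $V$, and we may fix one of them. Let $\mathcal R$ be its universal framed deformation ring, for the Galois group of $\Q$ with
ramification at $Np\infty$. It is a Noetherian local algebra over a ring of Witt vectors, whose fraction field we call $E_0$.
Over a sufficiently ramified field $E$, each $V$ has a stable lattice with semisimple reduction. Hence it defines a
$\Qp$-point of $\mathcal R$.

Let $\mathcal T$ be the universal deformation. There is a bounded complex $P^\bullet$ of finite free $\mathcal R$-modules that
computes the cohomology of $G_{\Q_p}$ with coefficients in $\mathcal T$ and in all its specializations (\cite{Ne1}, Chapters 3 and 4).
Let $Y$ be the affine scheme of finite type over $\mathcal R[1/p]$ that parametrizes pairs $(y_1,y_2)$ of cocycles in $P^1$.
It is Noetherian. For each $\pi$ choose two cocycles representing a basis of the two-dimensional space $H^1_f(\Q_p,V)$.
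This defines a point $y_\pi\in Y(\Qp)$.

Let $\chi\in\mathcal X$, and let $Y_\chi=Y\otimes_{E_0}E_0(\chi)$. Let $C^\bullet$ be the analogous complex for the cohomology of $K$
with coefficients in $\mathcal T\otimes\chi$ and ramification in $\Sigma\cup\{p\}$. Since $\chi$ is trivial at $\p$ and $\bar\p$,
restriction gives a map $C^\bullet\rightarrow P^\bullet\oplus P^\bullet$ over $Y_\chi$. We form the bounded complex of free modules
$$
 {\rm Cone}\big(C^\bullet\oplus\OO_{Y_\chi}^4[-1]\longrightarrow P^\bullet\oplus P^\bullet\big)[-1],
$$
where the four basis vectors map to $(y_i,0)$ and $(0,y_i)$. A $\Qp$-point of $Y_\chi$ above $y_\pi$ is given by a Galois
conjugate $\chi'$ of $\chi$. Since $H^0(\Q_p,V)=0$, the first cohomology of the fiber at this point is $H^1_f(K,V\otimes\chi')$.

By semicontinuity, the points of $Y_\chi$ at which the first cohomology of the fiber vanishes form an open set.
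Its image $\mathcal U_\chi$ in $Y$ is open, since $Y_\chi\rightarrow Y$ is finite \'etale. By Proposition \ref{existenceprop}, every
$y_\pi$ lies in some $\mathcal U_\chi$. An open subset of a Noetherian scheme is quasi-compact, so that
$$
 \bigcup_{\chi\in\mathcal X}\mathcal U_\chi=\mathcal U_{\chi_1}\cup\ldots\cup\mathcal U_{\chi_s}
$$
for finitely many characters $\chi_i$. Let $\mathcal X_0\subset\mathcal X$ consist of their Galois conjugates. Then for every $\pi$ there is a
$\chi\in\mathcal X_0$ with $r(\pi,\chi)=0$. By Case 1 of Theorem \ref{selmerclasstheorem}, the central value for this $\chi$ is non-zero.\qed

\section{An application: Fourier coefficients}
Let $\Phi$ be a cuspidal paramodular newform of level $N$ and scalar weight $k\geq3$, which is a Hecke eigenform
and generates a representation $\pi\in\mathcal A(N)$. Each $\pi_\ell$ is tempered and has a paramodular vector, and hence
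is generic (\cite{RS1}, Theorem 7.5.2). Let $P$ be the Siegel parabolic subgroup of $\GSp_4$. We use the Bessel models attached to
the matrix $S(-D)$, with the notation of \cite{PS}.

\subsection{Local test vectors}
\begin{lemma}\label{testvectorlemma}
 Let $\chi$ be a ring class character of $K$. For each prime $\ell$ there is a compact set $\Omega_\ell\subset P(\Q_\ell)$, depending only on
 $N$, $K$ and $\chi$, such that $\pi_\ell$ has a $\chi_\ell$-Bessel functional that is non-zero on the translate of the newform by
 some element of $\Omega_\ell$. For almost all $\ell$ we may take $\Omega_\ell=\{1\}$.
\end{lemma}
{\bf Proof.} If $\ell\nmid N$, then $\pi_\ell$ is an irreducible unramified principal series representation, and it has all Bessel models
(see \cite{RS2}). By Sugano's theorem \cite{Su}, the spherical Bessel function is non-zero at
$h(0,m)={\rm diag}(\ell^{2m},\ell^m,1,\ell^m)$, where $\ell^m$ is the $\ell$-part of the conductor of $\chi$.

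Let $\ell|N$, so that $\ell$ is split. Conjugation by a fixed element of $P(\Q_\ell)$ reduces us to the standard split Bessel model.
Let $\alpha$ and $\beta$ be the short and the long simple root, and let $s_\beta$ be the Weyl element for $\beta$. For $W$ in the Whittaker model let
$$
 Z(s,W)=\int\limits_{\Q_\ell^\times}\int\limits_{\Q_\ell}W\big({\rm diag}(y,y,1,1)\,x_{-\beta}(x)\big)\,\chi_v(y)\,|y|^{s-3/2}\,dx\,d^\times y ,
$$
where $v$ is a suitable place above $\ell$. By Sect.\ 3.4 of \cite{RS2}, the value of $Z(s,\pi_\ell(s_\beta)W)/L(s,\pi_\ell\otimes\chi_v)$
at $s=\frac12$ is a $\chi_\ell$-Bessel functional. The $L$-factor is finite at this point, since $\pi_\ell$ is tempered.

The newform $W$ satisfies $W(1)\neq0$ (see \cite{RS1}), and it is fixed by the principal congruence subgroup of level $\ell^m$,
where $m={\rm ord}_\ell(N)$. Let $W_m$ be the associated Howe vector \cite{Ba}. This is the average of $W$, against the inverse of
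the Whittaker character $\psi$, over a compact group $U_m$ of upper unipotent matrices depending only on $m$. We have $W_m(1)=W(1)$.
The vector $W_m$ is fixed by $x_{\alpha+\beta}(\ell^{-3m}\Z_\ell)$, by $x_{-\beta}(\ell^{3m}\Z_\ell)$ and by the diagonal matrices congruent to $1$
modulo $\ell^m$, and it transforms by $\psi$ under $x_\beta(\ell^{-m}\Z_\ell)$. Commuting $x_{\alpha+\beta}(u)$ to the left produces a factor $\psi(\pm xu)$,
so the integrand for $W_m$ vanishes unless $x\in\ell^{3m}\Z_\ell$. Using $x_\beta(u)$ in the same way, we get $y\in1+\ell^m\Z_\ell$.
We may increase $m$ so that $\chi_v$ is trivial on this group. Then $Z(s,W_m)$ is a non-zero constant.

Thus the Bessel functional is non-zero on $\pi_\ell(s_\beta^{-1}u)W$ for some $u\in U_m$. The compact set $s_\beta^{-1}U_m$ lies in the
Klingen parabolic subgroup. The latter is the product of the Borel subgroup and of the copy of ${\rm SL}_2(\Z_\ell)$ belonging to $\beta$,
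which fixes $W$. The assertion follows.\qed

\subsection{A bound independent of the weight}
\begin{theorem}\label{fouriertheorem}
 For every positive integer $N$ there is a finite set $\mathcal M(N)$ of positive definite, semi-integral $2\times2$ matrices with the
 following property. Let $\Phi$ be a cuspidal paramodular newform and Hecke eigenform of level $N$ and of any weight $k\geq3$,
 whose transfer to $\GL_4$ is cuspidal and has no quadratic self-twist. Then
 $$
  a(S,\Phi)\neq0\qquad\text{for some }S\in\mathcal M(N).
 $$
 Given $K$ as in Theorem \ref{maintheorem}, the set can be chosen such that, for all but finitely many $\Phi$,
 this holds with $\Q(\sqrt{-\det S})=K$.
\end{theorem}
{\bf Proof.} There are only finitely many such newforms with $k<p+3$, up to scalars, and we include one matrix for each of them.
For $k\geq p+3$, choose $\chi\in\mathcal X_0$ as in Theorem \ref{maintheorem}. By Corollary 1.1 of \cite{FM}, a tempered cuspidal
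representation with trivial central character has a non-zero global $\chi$-Bessel period if $L(\frac12,\pi\times\AI(\chi))\neq0$ and all the
local Bessel functionals exist. At the finite places they exist by Lemma \ref{testvectorlemma}. At the archimedean place $\chi$ is trivial, and
the Bessel model of the scalar holomorphic discrete series representation is written down in Sect.\ 4.2 of \cite{PS}.

Let $\phi$ be the adelic function corresponding to $\Phi$, and let $\phi_S$ denote its Fourier coefficients along the unipotent radical of $P$.
By the uniqueness of local Bessel models and Lemma \ref{testvectorlemma}, the Bessel function of $\phi$ is non-zero at a point whose finite part lies in
$\prod_\ell\Omega_\ell$. This function is an integral of $\phi_{S(-D)}$ over the compact group $K^\times\A^\times\backslash\A_K^\times$.
Hence $\phi_{S(-D)}$ is non-zero at a point whose finite part lies in a compact subset of $P(\A_f)$ depending only on $N$, $K$ and $\chi$.

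Let $J$ be the intersection of $P(\A_f)$ with the adelic paramodular group of level $N$. Since $P(\A_f)=P(\Q)J$, our compact
set is covered by finitely many cosets $\gamma J$ with $\gamma\in P(\Q)$. On such a coset, $\phi_{S(-D)}$ is a multiple of
$a(S_\gamma,\Phi)$, where $\pm S_\gamma$ is the transform of $S(-D)$ under the Levi component of $\gamma$. We have $\det S_\gamma\in D\,\Q^{\times2}$.
As $\chi$ runs through $\mathcal X_0$ we obtain finitely many matrices $S_\gamma$, and they do not depend on $\Phi$.
This concludes the proof.\qed

\vspace{2ex}
For $N=1$ the only cuspidal eigenforms not covered are the Saito--Kurokawa lifts. Their coefficient of discriminant $-3$ is
non-zero by the result of \cite{Ji} and the Kohnen--Zagier formula. With that result, one finite set of Fourier coefficients
detects all cuspidal eigenforms for $\SSp_4(\Z)$, of even and of odd weight. Our method does not compute this set. Also, the
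characters in $\mathcal X_0$ are ramified, so we do not obtain \emph{fundamental} discriminants, as are used in \cite{Fu} and \cite{PS}
and produced, without uniformity, in \cite{Sa}.

\end{document}
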